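\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{A sharp speed limit for washboard road}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeated passes of a wheel or plow ripple a granular road once the
speed exceeds a critical value. Without a suspension, this value
follows a Froude scaling. We determine how far a suspension can raise
it, for any local, rate-independent contact that conserves sand. For
every passive vehicle with static sag $\Delta$, the flat road is
linearly unstable when $v^2>(12/\pi^2)\Gamma^2g\Delta+C_*g\ell$. Here
$\ell$ is the contact length, $\Gamma$ is a slope coefficient defined
by steady motion, and $C_*$ depends only on the contact law. The
constant $12/\pi^2$ cannot be lowered, since explicit finite networks
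approach the bound for $\Delta\gg\ell$. In this regime the best spring
and dashpot has damping ratio $1/\sqrt3$ and reaches a fraction
$2\pi/9$ of the limiting speed. For a rigid plow we derive the
quarter-power mass law and its correction for inertial mass. A mound
model gives the critical Froude number in closed form, with ripples
that travel backward at onset.
\end{abstract}

\maketitle

Traffic turns a flat road of sand or gravel into the rippled surface
called washboard road~\cite{mather}. The flat state loses stability at
a critical speed $v_c$, even for a vehicle with no
suspension~\cite{taberlet}. Bitbol, Taberlet, Morris and
McElwaine~\cite{bitbol} argued by scaling, and confirmed by
experiment, that the onset for a plow occurs at a fixed value of
\begin{equation}
 \Fr=\frac{v^2}{g}\sqrt{\frac{\rho w}{M_G}},
 \label{eq:Fr}
\end{equation}
where $M_Gg$ is the weight on the blade, $w$ its width and $\rho$ the
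density of the sand. Their argument leaves the critical value
undetermined, omits the inertial mass $M_I$, and does not cover
sprung vehicles. They also raised the question of whether the onset
could be delayed or suppressed by control.

Dynamical theories have treated particular vehicles and force laws.
Both, Hong and Kurtze~\cite{both} found a critical speed for a damped
oscillator on a road that compacts and diffuses; see also
Ref.~\cite{matsuyama}. Percier \textit{et al.}~\cite{percier11} showed
that the steady lift on a plow is proportional to the weight of the
mound it pushes, nearly independently of speed. Hewitt, Balmforth and
McElwaine~\cite{hewitt} showed that the growth and decay of this mound
can make a plate oscillate during a single pass. The closest work to
ours is that of Percier, Manneville and Taberlet~\cite{percier13}, who
computed the growth per pass from a fitted lift law for an unsprung
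plow. They reproduced the onset speed and wavelength, but obtained a
mass exponent of $0.35$ in place of $1/4$. To our knowledge, no bound
on $v_c$ valid for all suspensions has been given.

We derive such a bound without choosing a specific force law. Under
the assumptions of section~\ref{sec:method}, a stable flat road
requires
\begin{equation}
 \frac{v^2}{g_*}\le\frac{12}{\pi^2}\,\Gamma^2\Delta+C_*\ell ,
 \qquad g_*=g\,\frac{M_G}{M_I}.
 \label{eq:main}
\end{equation}
The sag $\Delta$ is the only property of the suspension that enters.
At $\Delta=0$ the bound has the Froude form of Ref.~\cite{bitbol}. For
$\Delta\gg\ell$ it is sharp, including the numerical constant.

Our tools come from other fields. Limits on passive networks derived
from sum rules go back to Bode and Fano~\cite{fano,bernland}. Related
integrals constrain the growth of disturbances along strings of
vehicles~\cite{seiler,middleton}. The description of a structure by
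the distribution of its mass over natural frequencies is used in
structural acoustics~\cite{pierce}. The new step is to combine the
passivity of the vehicle with the conservation of sand.

Section~\ref{sec:method} sets out the assumptions, and
section~\ref{sec:qual} describes the mechanism. We prove
Eqn.~\ref{eq:main} in section~\ref{sec:theory}. In
section~\ref{sec:scaling} we calculate thresholds and show that the
bound is sharp. Section~\ref{sec:back} treats the direction of ripple
travel, and section~\ref{sec:conc} concludes.

\section{Theoretical Method}
\label{sec:method}

We consider small, two-dimensional perturbations of a long road,
crossed repeatedly at constant speed $v$ by a vehicle with one
contact. Sand moves only within a zone of length $\ell$, which
includes any mound ahead of the wheel or blade. We use $\ell$ as the
unit for positions and heights, and let $x$ be the rear edge of the
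zone. The bed height is $h(x)$ before a pass and $h_+(x)$ after it.
The height entering the zone is $u(x)=h(x+1)$. The wheel or blade has
vertical displacement $z(x)$ and carries the load $N=N_0[1+f(x)]$,
where $N_0=M_Gg$.

For perturbations proportional to $e^{sx}$, a general linear contact
law is
\begin{equation}
 \begin{pmatrix}h_+\\ z\end{pmatrix}
 =\begin{pmatrix}H_{11}&H_{12}\\ H_{21}&H_{22}\end{pmatrix}
 \begin{pmatrix}u\\ f\end{pmatrix},
 \label{eq:contact}
\end{equation}
with $H_{ij}(s)$ real for real $s$. We make three assumptions about it.

(i) \emph{Rate independence.} The $H_{ij}$ do not depend on $v$. This
holds for a frictional bed when the inertia of the sand, and the spin
inertia of a wheel, are neglected.

(ii) \emph{Locality.} The contact responds only to sand that has
reached it and to loads already applied, and its memory fades
exponentially. Precisely, the $H_{ij}$ are analytic and bounded in a
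half-plane $\re s>-\gamma$, with $\gamma>0$.

(iii) \emph{Conservation.} We have $h_+=h-q'$, where $q(x)$ is the
area of sand carried past $x$ in one pass. Raising the whole bed
raises $z$ equally and leaves $q$ unchanged. For long waves,
therefore, $q=q_0+Qf-Dh'+\cdots$, or
\begin{equation}
\begin{gathered}
 H_{11}=e^{-s}\,[1+Ds^2+O(s^3)],\\
 H_{12}=-Qs+O(s^2),\qquad H_{21}=1+O(s).
\end{gathered}
\label{eq:long}
\end{equation}
We take $Q>0$ and $D>0$, so that more sand is carried under a heavier
load and less is carried uphill.

The slope coefficient in Eqn.~\ref{eq:main} is $\Gamma=D/Q$. It can be
measured in steady motion: on a small uniform slope $S$, the load must
rise by the fraction $\Gamma S$ to carry the same amount of sand.

To show that the bound is approached, we need one further property.

(iv) \emph{A constant load smooths the road.} For each $k_0>0$,
$\sup_{|k|\ge k_0}|H_{11}(ik)|<1$.

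A model with all four properties is given in
subsection~\ref{ssec:mass}.

The vehicle is described by its impedance $Z(p)$, the ratio of
$N-N_0$ to the upward velocity of the contact for a time dependence
$e^{pt}$. It is passive if $Z$ is \emph{positive real}, that is,
analytic with $\re Z\ge0$ for $\re p>0$, and real for real $p$. This
includes any arrangement of masses, springs, tires, dashpots and
inerters. We define $M_I$ and $\Delta$ by
\begin{equation}
 Z(p)=M_Ip\left[1-\frac{\Delta}{g_*}p^2+o(p^2)\right],
 \quad p\to0^+ .
 \label{eq:Z}
\end{equation}
For a free vehicle, $M_I=M_G$ and $g_*=g$. A slow acceleration of the
contact then compresses the springs just as an increase of $g$ would.
Hence $\Delta$ is the sag of the center of mass under gravity,
computed with the linearized stiffnesses. The nearly horizontal rigid
arm of Ref.~\cite{bitbol} has $Z=M_Ip$ and $\Delta=0$.

In dimensionless form the vehicle obeys $f=sYz$, where
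\begin{equation}
\begin{gathered}
 Y=\frac{v}{N_0}Z\!\left(\frac{vs}{\ell}\right)
   =Fs\,[1-\tau^2s^2+o(s^2)],\\
 F=\frac{v^2}{g_*\ell},\qquad \tau^2=F\,\frac{\Delta}{\ell}.
\end{gathered}
\label{eq:Y}
\end{equation}
As a function of $\zeta=1/s$, $Y$ is positive real, and $\zeta Y\to F$
as $\zeta\to+\infty$. By the Herglotz--Nevanlinna
theorem~\cite{akhiezer}, every such function has the form
\begin{equation}
 Y=F\int\frac{d\nu(t)}{\zeta-it},
 \label{eq:nu}
\end{equation}
with $\nu$ a symmetric probability measure on the real line. For real
$\zeta$,
\[
 \zeta^2\left(1-\frac{\zeta Y}{F}\right)
 =\int\frac{\zeta^2t^2}{\zeta^2+t^2}\,d\nu ,
\]
so monotone convergence gives $\int t^2d\nu=\tau^2$. Physically, $\nu$
distributes the mass over natural periods, and the sag fixes its
variance.

Eliminating $f$ and $z$ gives $h_+=Gu$, with
\begin{equation}
 G=H_{11}+\frac{H_{12}H_{21}\,sY}{1-H_{22}\,sY}.
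 \label{eq:G}
\end{equation}
Each pass multiplies a ripple $e^{ikx}$ by $e^{ik}G(ik)$, so its
growth rate is $\sigma=\ln|G(ik)|$. We call the road \emph{stable} if
$G$ is analytic and bounded for $\re s>0$, so that no oscillation
grows within a pass, and if $\sigma\le0$ for all $k$. A bounded
analytic function in a half-plane is bounded by its boundary
values~\cite{garnett}. Stability is thus equivalent to
\begin{equation}
 |G(s)|\le1\quad\text{for }\re s>0 .
 \label{eq:stable}
\end{equation}
The critical speed $v_c$ is the infimum of the unstable speeds.

\section{Qualitative Results}
\label{sec:qual}

The finite contact length is essential for a threshold. Suppose $G$ is
analytic and bounded for $\re s>0$ and is analytic at $s=0$. The
Poisson--Jensen inequality~\cite{garnett} states that, for real $s>0$,
\[
 \ln|G(s)|\le\frac1\pi\int_{-\infty}^{\infty}
 \frac{s\,\sigma(k)}{s^2+k^2}\,dk .
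\]
Here $G=1-s+O(s^2)$ and $\sigma=O(k^2)$. Dividing by $s$, letting
$s\to0$ and introducing the wavelength $\lambda=2\pi\ell/k$, we find
\begin{equation}
 \int_0^\infty\sigma\,d\lambda\ge-\pi^2\ell .
 \label{eq:sum}
\end{equation}
This is the counterpart of the Bode integral for vehicle
strings~\cite{seiler,middleton}. It limits the total smoothing that a
pass can provide.

For a point contact that conserves sand, $G=1+O(s^2)$ and the right
side becomes zero. Decay at one wavelength then forces growth at
another, at every speed. This explains why the model of
Ref.~\cite{percier13}, which neglects the mound length, depends on its
measured imprint ratio $\chi=h_+/z\approx0.9$. If $\chi$ is set to
$1$, its growth rate is positive for long waves at all speeds.

The origin of Eqn.~\ref{eq:main} can be seen heuristically. On long
ripples $z\approx h$, and the load has a part $(\re Y)h'$ in phase
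with the slope. The corresponding flux is $-Q(\Gamma-\re Y)h'$.
Dissipation in the vehicle therefore drives sand uphill, and ripples
grow where $\re Y>\Gamma$. If $\nu$ has a density, $\re Y(ik)$ is
$\pi F$ times that density at $t=1/k$. A probability density that
stays below $\Gamma/\pi F$ has variance at least
$(\pi F/\Gamma)^2/12$, with equality when it is uniform. Since the
variance is $F\Delta/\ell$, this suggests the first term of
Eqn.~\ref{eq:main}.

The argument is not a proof. It ignores undamped modes, sharp
resonances at which $z$ differs from $h$, and modes too fast for a
long-wave expansion. The next section includes all of these.

\section{Scaling Theory}
\label{sec:theory}

We first turn stability into an inequality for $Y$. Define $W$ and $E$
by
\begin{equation}
 W=\frac{1}{1-G}-\frac12-\frac1s=Q\,(\Gamma-Y+E).
 \label{eq:W}
\end{equation}
Treat $s$ and $y=sY$ as independent variables in Eqn.~\ref{eq:G}. By
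Eqn.~\ref{eq:long}, $(1-G)/s$ is analytic near $s=y=0$, and
\[
 \frac{1-G}{s}=1-\left(\tfrac12+D\right)s+Qy+O(|s|^2+|y|^2).
\]
Taking the reciprocal and dividing by $s$ gives
\begin{equation}
 |E|\le C|s|\,(1+|Y|^2)
 \quad\text{if }|s|\le\epsilon,\ |sY|\le\epsilon .
 \label{eq:E}
\end{equation}
The positive constants $C$ and $\epsilon$ depend only on the $H_{ij}$.
This estimate does not require stability.

Now suppose the road is stable. By Eqn.~\ref{eq:stable}, the function
$\Psi=(1-G)^{-1}-1/2$ is positive real. Its real part is therefore the
Poisson integral of a positive measure on the imaginary axis, plus a
non-negative multiple of $\re s$~\cite{akhiezer}. The weight of that
measure at the origin is $\lim_{s\to0^+}s\Psi$, which equals $1$ by
Eqns.~\ref{eq:W} and~\ref{eq:E}. Subtracting $1/s$ removes exactly
this point mass, so
\begin{equation}
 \re Y\le\Gamma+\re E\quad\text{for }\re\zeta>0 .
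 \label{eq:key}
\end{equation}
Both $Y$ and $E$ are analytic in this half-plane.

Next we control $E$ uniformly over all vehicles. Set
\begin{equation}
 T=\frac{\pi F}{2\Gamma},\qquad
 \eta=\frac{2\Gamma}{\pi}\max\left(\frac1\epsilon,\,2C\right),
\end{equation}
and assume for now that $T\ge1/\epsilon$. Equation~\ref{eq:nu} and the
Cauchy--Schwarz inequality give
\[
 |Y|\le\frac{F}{\re\zeta},\qquad
 |Y|^2\le F^2\!\int\!\frac{d\nu}{|\zeta-it|^2}
 =\frac{F\re Y}{\re\zeta}.
\]
Let $\Omega$ be the region $\re\zeta\ge\eta$, $|\zeta|\ge T$. There
$|s|\le\epsilon$ and $|sY|\le F/(T\eta)\le\epsilon$, so
\begin{equation}
 |E|\le\frac CT\left(1+\frac{F\re Y}{\re\zeta}\right)
 \le C\epsilon+\tfrac12\re Y .
 \label{eq:E2}
\end{equation}
With Eqn.~\ref{eq:key}, this shows that
$\re Y\le R\equiv2(\Gamma+C\epsilon)$ in $\Omega$. Substituting back,
\begin{equation}
 |E|\le\frac CT\left(1+\frac{FR}{\re\zeta}\right)
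 \quad\text{in }\Omega .
 \label{eq:E3}
\end{equation}

We integrate Eqn.~\ref{eq:key} with a weight that vanishes at the ends
of the path, a device familiar from finite-energy sum rules. For a
function $U$ of $\zeta$, let
\[
 I[U]=\int_{-T}^{T}(T^2-t^2)\,U(\eta+it)\,dt .
\]
Then
\begin{equation}
 \re I[Y]\le\tfrac43\Gamma T^3+|I[E]| .
 \label{eq:upper}
\end{equation}
The path crosses a region where we have no estimate of $E$. However,
Cauchy's theorem lets us move it to a semicircle lying in $\Omega$:
\[
 I[E]=2T^3\int_{-\pi/2}^{\pi/2}
 e^{2i\vartheta}\cos\vartheta\;E(\eta+Te^{i\vartheta})\,d\vartheta .
\]
On the semicircle $\re\zeta\ge T\cos\vartheta$, so Eqn.~\ref{eq:E3}
gives
\begin{equation}
 |I[E]|\le2CT^2\left(2+\frac{\pi FR}{T}\right)=4C(1+\Gamma R)T^2 .
 \label{eq:IE}
\end{equation}

It remains to bound $\re I[Y]$ from below. Let
$P(t')=\eta/[\pi(\eta^2+t'^2)]$. By Eqn.~\ref{eq:nu},
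\[
 \re I[Y]=\pi F\!\int\! d\nu(t)\!\int\! dt'\,P(t')\,
 [T^2-(t+t')^2]_+ ,
\]
where $[\,\cdot\,]_+$ is the positive part. The inner integral can only
decrease if we restrict it to $|t'|\le T$ and then drop the positive
part. The term odd in $t'$ integrates to zero, and
\[
 1-\frac{2\eta}{\pi T}\le\int_{-T}^{T}\!P\,dt'\le1,\qquad
 \int_{-T}^{T}\!t'^2P\,dt'\le\frac{2\eta T}{\pi}.
\]
The inner integral is thus at least $T^2-t^2-4\eta T/\pi$, and
\begin{equation}
 \re I[Y]\ge\pi F\left(T^2-\tau^2-\frac{4\eta T}{\pi}\right).
 \label{eq:lower}
\end{equation}

Combining Eqns.~\ref{eq:upper}--\ref{eq:lower} and dividing by
$\pi F=2\Gamma T$ gives
\[
 \frac{T^2}{3}\le\tau^2+
 \left[\frac{4\eta}{\pi}+\frac{2C}{\Gamma}(1+\Gamma R)\right]T .
\]
We multiply by $12\Gamma^2/(\pi^2F)$ and use $\tau^2=F\Delta/\ell$ to
obtain
\begin{equation}
 F\le\frac{12\Gamma^2}{\pi^2}\,\frac{\Delta}{\ell}+C_* ,
\end{equation}
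where
\[
 C_*=\max\left\{\frac{2\Gamma}{\pi\epsilon},\;
 \frac{24\Gamma\eta}{\pi^2}+\frac{12C}{\pi}(1+\Gamma R)\right\}.
\]
The first entry covers the remaining case $T<1/\epsilon$. We have not
tried to optimize $C_*$.

This proves the main result. \emph{For each contact law obeying
(i)--(iii) there is a constant $C_*$ such that, for every passive
vehicle, the flat road is unstable at every speed that violates
Eqn.~\ref{eq:main}.}

In particular, no passive suspension of finite sag can suppress the
instability, and there are no stable windows above the bound. An ideal
actuator that holds $f=0$ escapes this conclusion: it gives
$G=H_{11}$, which is stable at all speeds under (iv). The proof uses
one speed at a time. If the $H_{ij}$ depend on $v$, Eqn.~\ref{eq:main}
is still necessary for stability, with $\Gamma$, $\ell$ and $C_*$
evaluated at that speed.

\section{Scaling of the threshold speed}
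\label{sec:scaling}

We now calculate $v_c$ itself, first for soft suspensions and then for
a rigid plow. Property (iv) is assumed throughout.

\subsection{Variation with sag $\Delta$ and damping}
\label{ssec:sag}

Fix a rational, positive real function $\cZ(p)=p-p^3+O(p^4)$ such that
$|p\cZ|\le K$ for $\re p\ge0$. This describes a damped vehicle that
meets the road through a spring, and includes the usual quarter-car
with an unsprung mass on an elastic tire. The function $\cZ$ is
bounded there, and
\[
 r=\max_\omega\re\cZ(i\omega)>0
\]
is attained at some finite $\omega_*\ne0$. The vehicle of this design
with sag $\Delta$ has $Z=(M_I/t_0)\cZ(t_0p)$, where
$t_0=\sqrt{\Delta/g_*}$. With $V=v/\sqrt{g_*\Delta}$,
\begin{equation}
 Y=V\cZ(\tau s),\quad \tau=\frac{V\Delta}{\ell},\quad
 |sY|\le\frac{K\ell}{\Delta}.
 \label{eq:soft}
\end{equation}
For large $\Delta/\ell$, the denominator in Eqn.~\ref{eq:G} stays close
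to $1$. Hence $G$ is analytic and bounded in the right half-plane, and
$G=H_{11}+O(\ell/\Delta)$ uniformly in $s$ and $v$. On the imaginary
axis, Eqn.~\ref{eq:W} gives
\begin{equation}
 \frac{1-|G|^2}{2|1-G|^2}=Q\,(\Gamma-\re Y+\re E).
 \label{eq:axis}
\end{equation}

Fix $V_1<\Gamma/r$ and consider all $V\le V_1$. Then $Y$ is uniformly
bounded, so $E=O(k)$ uniformly by Eqn.~\ref{eq:E}. Also
$\re Y\le V_1r<\Gamma$. There is thus a $k_0>0$, independent of $V$
and of large $\Delta$, such that $|G|<1$ for $0<|k|\le k_0$. For
$|k|\ge k_0$, property (iv) gives $|G|<1$ once $\Delta/\ell$ is large
enough. The road is then stable at all these speeds.

If instead $V>\Gamma/r$ is fixed, take $k=\omega_*/\tau$, which tends
to zero as $\Delta/\ell\to\infty$. There $\re Y=Vr>\Gamma$ and
$E\to0$, so this ripple grows. Therefore
\begin{equation}
 \lim_{\Delta/\ell\to\infty}\frac{v_c}{\sqrt{g_*\Delta}}
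 =\frac{\Gamma}{r}.
 \label{eq:vc}
\end{equation}
Equivalently, $v_c\sim\Gamma M_Gg/\max_\omega\re Z(i\omega)$. In this
limit the bed and the shape of the wheel or blade enter only through
$\Gamma$.

A mass on a spring and dashpot with damping ratio $\xi$ has
$\cZ=p(1+2\xi p)/(1+2\xi p+p^2)$, so that
\[
 \re\cZ(i\omega)=
 \frac{2\xi}{(1-\omega^{-2})^2+4\xi^2\omega^{-2}} .
\]
To make $p\cZ$ bounded, we add a stiff massless tire, which replaces
$1/\cZ$ by $1/\cZ+\varepsilon p$ and multiplies the sag by
$1+\varepsilon$. The change in the peak real part vanishes as
$\varepsilon\to0$. Indeed, convergence is uniform for bounded
$\omega$, and the new real part never exceeds $1/\re(1/\cZ)$, which
tends to $\cZ(\infty)=2\xi$. Minimizing the denominator above over
$\omega^{-2}\ge0$, we find for a stiff tire
\begin{equation}
 \frac{v_c}{\Gamma\sqrt{g_*\Delta}}\to
 \begin{cases}
  2\xi(1-\xi^2), & \xi^2\le1/2,\\
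  1/(2\xi), & \xi^2\ge1/2 .
 \end{cases}
 \label{eq:dashpot}
\end{equation}
The largest value is $4/(3\sqrt3)\approx0.770$, at $\xi=1/\sqrt3$.

\subsection{Variation with suspension design}

Section~\ref{sec:qual} suggests spreading the mass uniformly over
natural periods. For integers $n\ge2$, take the probability densities
\[
 \varrho_n(t)\propto\frac{t^2}{(t^2+n^{-2})(1+t^{2n})},
\]
with variances $a_n^2$. By dominated convergence they tend to the
uniform density on $[-1,1]$, with $a_n^2\to1/3$ and normalizing factor
tending to $1/2$. The displayed fraction is less than $1$, so
$\max\varrho_n\to1/2$. Define
\begin{equation}
 \cZ_n(p)=\int\frac{\varrho_n(t)\,dt}{1/p-it/a_n}.
\end{equation}
This function is positive real. Closing the contour in the upper half
of the $t$ plane shows that it is rational in $1/p$, with all poles in
the open left half-plane. Its expansion is $p-p^3+O(p^4)$, and
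\[
 \re\cZ_n(i\omega)=\pi a_n\,\varrho_n(a_n/\omega).
\]
Since $\varrho_n(0)=0$, we have $\cZ_n(\infty)=0$, so $p\cZ_n$ is
bounded. Equation~\ref{eq:vc} therefore applies, with
$r_n\to\pi/(2\sqrt3)$.

These impedances belong to finite mechanical systems. Removing the
pole at the origin leaves $1/\cZ_n-1/p$ rational and positive real.
Every such function is the ratio of velocity to force for a finite
two-terminal network of springs, dashpots and
inerters~\cite{bott,smith}. Placing this network between the contact
and a single mass gives $\cZ_n$.

Let $v_*(\Delta)$ be the supremum of $v_c$ over all passive vehicles
with given $M_I$, $M_G$ and $\Delta$. Each $\cZ_n$ bounds $v_*$ from
below, and Eqn.~\ref{eq:main} bounds it from above. Letting
$\Delta/\ell\to\infty$ and then $n\to\infty$, we conclude that
\emph{for every contact law obeying (i)--(iv),}
\begin{equation}
 \lim_{\Delta/\ell\to\infty}\frac{v_*(\Delta)}{\sqrt{g_*\Delta}}
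 =\frac{2\sqrt3}{\pi}\,\Gamma\approx1.103\,\Gamma .
 \label{eq:sharp}
\end{equation}
The constant in Eqn.~\ref{eq:main} is thus the best possible. In this
limit, no passive design improves on the best spring and dashpot of
equal sag by more than a factor $9/(2\pi)\approx1.43$.

\subsection{Variation with the masses $M_G$ and $M_I$}
\label{ssec:mass}

For a flat blade on deep cohesionless sand, the only length that can
be formed from $N_0$, $\rho w$ and $g$ is
$\sqrt{M_G/\rho w}$~\cite{bitbol}. The contact length is proportional
to it, and the dimensionless $H_{ij}$ do not depend on the load. A
rigid plow has $Y=Fs$, so at fixed angles its stability depends on $F$
alone. The onset lies at some $F_c\le C_*$. If $F_c>0$,
\begin{equation}
 v_c=\sqrt{F_cg_*\ell}\;\propto\;
 \left(g\,\frac{M_G}{M_I}\right)^{1/2}
 \left(\frac{M_G}{\rho w}\right)^{1/4}.
 \label{eq:mass}
\end{equation}
At fixed $M_G/M_I$, this is the law measured in Ref.~\cite{bitbol}. It
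was attributed there to the inertia of the sand, whereas here it
follows from the inertia of the plow. Varying $M_I$ at fixed $M_G$
would distinguish the two explanations.

To calculate $F_c$ we use the mound picture of
Refs.~\cite{percier11,hewitt,percier13}, and keep the distance between
the points where sand enters and leaves. The mound is a triangle whose
base runs from the tip of the blade, at height $z$, to the toe, at
height $u$. Its base slope is $\beta=u-z$, and the blade leaves the
bed at $h_+=z$. In steady motion its area $A$, in units of $\ell^2$, is
\[
 Q=\frac{1}{2(\cot\alpha+\cot\psi)},
\]
where $\alpha$ is the angle of attack and $\psi$ the avalanche angle.
To first order, the area of sand above the mean bed between tip and
toe is $A+(u+z)/2$. Conservation gives
\begin{equation}
 A'+\tfrac12(u'+z')=u-z .
 \label{eq:area}
\end{equation}
We suppose that the lift depends only on $A$, $\beta$ and the direction
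of motion $z'$. Dimensional analysis then fixes its form to first
order in the slopes:
\begin{equation}
 N=\mu\rho wg\ell^2A\,[1+\Gamma\beta+\kappa(\beta-z')].
 \label{eq:lift}
\end{equation}
The constant $\kappa>0$ measures the resistance to driving the blade
down across the base. Steady balance gives
$\ell^2=M_G/(\mu Q\rho w)$.

We can estimate $\Gamma$ by tilting the sliding block of
Ref.~\cite{percier11}. For a friction angle $\delta$, the drag is
$(N+\rho wg\ell^2A)\tan(\delta+\beta)$. If the blade force keeps a
fixed direction, $1+\rho wg\ell^2A/N$ is proportional to
$\cot(\delta+\beta)$. Differentiating at $\beta=0$ gives
\begin{equation}
 \Gamma=\frac{2(1+\mu)}{\sin2\delta}.
 \label{eq:Gamma}
\end{equation}

Put $D=Q\Gamma$, $c=Q\kappa$ and $b=c+D-1/2$.
Equations~\ref{eq:area} and~\ref{eq:lift} become
\[
 Bz=(1+bs)u-Qsf,\qquad B=1+(1+b)s+cs^2 .
\]
Thus $H_{11}=H_{21}=(1+bs)/B$ and $H_{12}=H_{22}=-Qs/B$. The
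coefficients of $B$ are positive, which gives (ii). Expansion at $s=0$
gives Eqn.~\ref{eq:long} with these $Q$ and $D$. Property (iv) holds
because $H_{11}(\infty)=0$ and
$|B(ik)|^2-|1+ibk|^2=2Dk^2+c^2k^4$.

For the rigid plow, $G=(1+bs)/(B+Js^3)$ with $J=QF$. Define
\[
 d=\sqrt{2D},\qquad m=1+b-d=c+\tfrac12(1-d)^2 .
\]
Direct expansion gives
\begin{equation}
 \frac{1}{|G(ik)|^2}-1=
 k^2\,\frac{(d-Jk^2)^2+(c^2-2mJ)k^2}{1+b^2k^2}.
\end{equation}
No ripple grows if $J\le J_c=c^2/(2m)$. If $J>J_c$, the ripple with
$k^2=d/J$ grows. By the Routh--Hurwitz criterion, the roots of
$B+Js^3$ lie in the left half-plane when $J<c(1+b)$. Since
$J_c\le c/2<c(1+b)$, growth over repeated passes always begins before
oscillation within a single pass. The threshold is therefore exactly
$J=J_c$. In terms of Eqn.~\ref{eq:Fr},
\begin{equation}
 \Fr_c=\frac{M_G}{M_I}\sqrt{\frac Q\mu}\;
 \frac{\kappa^2}{2Q\kappa+\bigl(1-\sqrt{2Q\Gamma}\bigr)^2}.
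 \label{eq:Frc}
\end{equation}
This is positive, so the second term of Eqn.~\ref{eq:main} cannot be
dropped. The marginal wavenumber is $k_c=\sqrt{d/J_c}$, which gives a
relation free of $\kappa$:
\begin{equation}
 \lambda_c=2\pi v_c\sqrt{\frac{Q\ell}{d\,g_*}} .
 \label{eq:lambda}
\end{equation}

Published values at $\alpha=45^\circ$ are $\psi=35^\circ$,
$\tan\delta=0.7$ and $\mu=0.56$~\cite{percier11,percier13}. They give
$Q\approx0.21$, $\Gamma\approx3.3$ and $d\approx1.17$. One run of
Ref.~\cite{bitbol} had $M_G=0.0785$\,kg, $w=0.12$\,m,
$\rho=1201$\,kg\,m$^{-3}$ and $v_c\approx0.69$\,m\,s$^{-1}$. Taking
$M_I=M_G$, we find $\ell\approx0.069$\,m and
$\lambda_c\approx0.15$\,m. That run showed 20 or 21 ripples on a table
1\,m across, so their spacing was below $0.16$\,m.

This checks only the order of magnitude, since the run used
$\alpha=36.8^\circ$ and its $M_I$ is not reported. We have not derived
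$\kappa$. Matching this $v_c$ requires $\kappa\approx1.5$, whereas the
damping fitted in Ref.~\cite{percier13}, with a different force law,
corresponds to a value of order ten.

\section{Backward-traveling ripples}
\label{sec:back}

Plow ripples near onset move against the driving direction, which
Ref.~\cite{bitbol} explained qualitatively through the changing angle
between blade and bed. In the mound model the drift can be calculated.
At threshold $Jk_c^2=d$ and $c^2k_c^2=2md$, so
\[
 G(ik_c)=\frac{1+ibk_c}{1-ck_c^2+imk_c}
        =\frac{a-ik_c/2}{a+ik_c/2},
\]
where $a=1+d(d-1)/(2c)$. On cross-multiplying, the second equality
reduces to $2ac=b+m$ and $1+a(d-1)=md/c$, both of which follow from
the definitions.

Suppose $d\ge1$, that is, $2Q\Gamma\ge1$. Then $a\ge1$, and each pass
multiplies the marginal ripple by $e^{i\varphi}$, with
\begin{equation}
 \varphi=k_c-2\arctan\frac{k_c}{2a},\qquad 0<\varphi<k_c .
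\end{equation}
Hence $h_+(x)=h(x+\varphi/k_c)$, which is a backward shift for every
$\kappa$. It is less than half a wavelength, so that its direction is
unambiguous, whenever $\lambda_c\ge2\ell$. The values above satisfy
both conditions. The toe meets a crest before the tip does, and this
lead exceeds the lag in the response of the blade. We compare only the
sign of the drift with experiment.

\section{Conclusion}
\label{sec:conc}

We have extended the Froude criterion for washboard road to a bound
that holds for every passive vehicle and a broad class of contact
laws. For soft suspensions the relevant length is the static sag, and
the highest possible onset speed is asymptotically
$(2\sqrt3/\pi)\Gamma\sqrt{g_*\Delta}$. An ordinary spring and dashpot
can reach about 70\% of it. Doubling the limit requires four times the
sag. For rigid plows, the same framework gives the quarter-power law
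and its dependence on inertial mass, and a mound model gives an
explicit threshold with backward drift.

The theory is linear and omits compaction, sideways loss of sand and
coupling between axles. It does not explain the dependence on arm
angle found in Ref.~\cite{bitbol}. Its main idealization is rate
independence. This is supported by steady force
measurements~\cite{percier11}, but the unsteady coefficients of
Ref.~\cite{percier13} vary with speed, and the inertia of the sand
must eventually matter when $v^2\gg g\ell$. Equation~\ref{eq:vc}
offers a test with no fitted parameters, since $\Gamma$ can be
measured on a tilted bed and $Z$ on a shaker, independently of any
rippling experiment.

\end{document}
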